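\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{{\bf On the distance from a Latin square to its nearest neighbour: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cavenagh and Ramadurai proved that any Latin square of order $n\geq 2$ can be turned into a different Latin square by altering at most $8\sqrt{n}$ cells. This note gives a short proof, consisting of one switching construction and one use of the pigeonhole principle. The proof also yields the bound $4\sqrt{2n}+8$, which is smaller for $n\geq 12$. Their $\Omega(n^{3/2})$ bound for defining sets follows from the same construction.

\vspace{2mm}
{\it Keywords: Latin square, Latin trade, Hamming distance, cycle switching, defining set.}
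\end{abstract}

\section{Introduction}

A {\em Latin square} of order $n$ is an $n\times n$ array on $n$ symbols in which every row and every column contains each symbol once. We write $L(r,c)$ for the symbol in row $r$ and column $c$ of a Latin square $L$, and identify $L$ with the set of triples $(r,c,L(r,c))$. If $L'\neq L$ is a Latin square on the same rows, columns and symbols, then $L\setminus L'$ is called a {\em Latin trade} in $L$. Its size, the number of cells in which the squares disagree, is the {\em distance} between them.

Our purpose is to give a simple proof of the following theorem of Cavenagh and Ramadurai.

\begin{theorem}[\cite{CR}]\label{main}
Every Latin square of order $n\geq 2$ is within distance $8\sqrt{n}$ of some other Latin square of order $n$.
\end{theorem}

We in fact obtain a little more.

\begin{theorem}\label{sharper}
In every Latin square of order $n\geq 2$ there is a Latin trade of size at most $4\sqrt{2n}+8$.
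\end{theorem}

Theorem \ref{main} follows at once. If $n\geq 16$, then $4\sqrt{2n}+8\leq 6\sqrt{n}+2\sqrt{n}$. If $n\leq 16$, exchanging two rows alters $2n\leq 8\sqrt{n}$ cells.

The true bound is conjectured to be $O(\log n)$ (see \cite{CR}). This would be best possible, since for prime $n$ the smallest trade in the addition table modulo $n$ has size $\Theta(\log n)$; the lower bound is due to Dr\'apal and Kepka \cite{DK} and the upper bound to Szabados \cite{Sz}. For arbitrary squares, $8\sqrt n$ is still the bound quoted by Bean and Cavenagh \cite{BC} in 2026, and we know of no proof other than the original one.

That proof encodes pieces of $L$ as the edges of a digraph with three edge colours. A case analysis of how the pieces can overlap shows that a shortest directed cycle yields a trade. A suitable cycle is then found by cutting one colour class into paths and bounding the number of non-crossing edges between two paths drawn in the plane.

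We take our building blocks from \cite{CR}. The links defined below are the two-row zig-zags of that paper, and the trade in Lemma \ref{twolinks} is of the kind that arises there from two crossing edges. What is new is how the trade is found. We slide the two ends of each link equally far in opposite directions and look for a collision. This one count replaces the digraph, the partition into paths and the crossing lemmas. The resulting configuration is explicit enough to be checked directly, so the analysis of shortest cycles is not needed either. Sections 2 and 3 contain the whole proof and assume no earlier results.

A {\em defining set} of $L$ is a subset of $L$ contained in no other Latin square of the same order; equivalently, it is a subset meeting every trade in $L$. The second result of \cite{CR} is that defining sets have size $\Omega(n^{3/2})$. In Section 4 we recover it in the following form.

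\begin{theorem}\label{defining}
Every defining set of a Latin square of order $n\geq 2$ has at least $(n^{3/2}-n)/4$ elements.
\end{theorem}

We include this only to show that one lemma serves for both results of \cite{CR}. Hatami and Qian \cite{HQ} have since proved the lower bound $n^2/10^4$ for large $n$, and a recent preprint of Bean \cite{Be} obtains the optimal bound $\lfloor n^2/4\rfloor$.

\section{Latin trades from links}

Fix a Latin square $L$ of order $n\geq 2$. For distinct rows $r$ and $s$, let $\sigma_{r,s}$ be the permutation of the symbols which sends $L(r,c)$ to $L(s,c)$ for each column $c$. For distinct symbols $a$ and $b$, let $\pi_{a,b}$ be the permutation of the rows which, for each column, sends the row containing $a$ in that column to the row containing $b$. The next lemma describes the standard row cycle and symbol cycle trades (see \cite{Wa}).

\begin{lemma}\label{cycles}
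A cycle of length $\ell$ of $\sigma_{r,s}$ or of $\pi_{a,b}$ gives a Latin trade of size $2\ell$.
\end{lemma}

\begin{proof}
The symbols of a cycle of $\sigma_{r,s}$ occupy the same $\ell$ columns in row $r$ as in row $s$; exchange the two rows within these columns. In the rows of a cycle of $\pi_{a,b}$, the symbols $a$ and $b$ occupy the same $\ell$ columns; exchange the two symbols within these rows.
\end{proof}

Let $a\neq b$ and $r\neq s$. An {\em $(a,b)$-link from $r$ to $s$}, of {\em length} $k\geq 1$, is a $2\times k$ subarray of $L$ which, with its columns suitably ordered, reads
$$\begin{array}{r|c|c|c|c|c|}
\cline{2-6}
r & a & e_1 & \cdots & e_{k-2} & e_{k-1} \\
\cline{2-6}
s & e_1 & e_2 & \cdots & e_{k-1} & b \\
\cline{2-6}
\end{array}$$
Since $L$ is Latin, no $e_i$ equals $a$ or $b$. A {\em unit link} is a link of length $1$, that is, an $a$ and a $b$ in the same column. Thus there is a unit $(a,b)$-link from each row $r$ to $\pi_{a,b}(r)$.

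To {\em switch} a link is to exchange the two symbols in each of its columns. This preserves the contents of every column. Its net effect on the rows is that $r$ gives an $a$ to $s$ and receives a $b$ in return. We obtain a trade by passing an $a$ from $r$ to $s$ along a detour through other rows, and then passing it straight back.

\begin{lemma}\label{twolinks}
Let $P$ be an $(a,b)$-link from $r$ to $s$ of length $k\geq 2$, and put $r_i=\pi_{a,b}^{i}(r)$ and $s_i=\pi_{a,b}^{-i}(s)$. Suppose that for some $t\geq 1$ there is an $(a,b)$-link $Q$ from $r_t$ to $s_t$, of length $k'$. Let $U$ be the union of $P$ and the links of the walk
$$r=r_0\to r_1\to\cdots\to r_t\xrightarrow{\ Q\ } s_t\to\cdots\to s_1\to s_0=s,$$
where the unlabelled arrows are unit $(a,b)$-links. Then $U$ contains a Latin trade. In particular, $L$ has a Latin trade of size at most $2k+2k'+4t$.
\end{lemma}

\begin{proof}
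If a row is repeated among $r_0,\dots,r_t$, or among $s_0,\dots,s_t$, then the unit links go round a whole cycle of $\pi_{a,b}$, and $U$ contains the trade of Lemma \ref{cycles}. So assume otherwise. If some $r_i$ on the walk equals some $s_j$ on the walk, take the least such $i$ and cut out the part between $r_i$ and $s_j$, which includes $Q$. Whether or not we cut, we now have a path from $r$ to $s$ with no repeated row, whose first and last links are unit links.

The links of this path are pairwise disjoint. Indeed, their $a$'s lie in distinct rows, so do their $b$'s, and only $Q$ can contain any other symbol. Switch them all. Each interior row of the path gains one $a$ and one $b$ and loses one of each. Hence every column, and every row other than $r$ and $s$, still contains each symbol once. The only changes in rows $r$ and $s$ are that the $a$ in row $r$ has become $b$ and the $b$ in row $s$ has become $a$. The cells of $P$ therefore now read
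$$\begin{array}{r|c|c|c|c|c|}
\cline{2-6}
r & b & e_1 & \cdots & e_{k-2} & e_{k-1} \\
\cline{2-6}
s & e_1 & e_2 & \cdots & e_{k-1} & a \\
\cline{2-6}
\end{array}$$
Exchanging the two symbols in each of these columns returns $a$ to row $r$ and $b$ to row $s$, and so produces a Latin square. It agrees with $L$ outside $U$. It is not $L$, because $k\geq 2$ and so the cell of row $r$ which originally held $a$ now holds $e_1\neq a$.
\end{proof}

\begin{example}
Here is the trade for $k=3$ and $k'=t=2$, with the new symbols written as subscripts. The link $P$ lies in the outer two rows and $Q$ in the middle two.
$$\begin{array}{r|c|c|c|c|c|c|c|}
\cline{2-8}
r_0 & a_1 & 1_2 & 2_a & & & & \\
\cline{2-8}
r_1 & b_a & & & a_b & & & \\
\cline{2-8}
r_2 & & & & b_a & a_3 & 3_b & \\
\cline{2-8}
s_2 & & & & & 3_a & b_3 & a_b \\
\cline{2-8}
s_1 & & & a_b & & & & b_a \\
\cline{2-8}
s_0 & 1_b & 2_1 & b_2 & & & & \\
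\cline{2-8}
\end{array}$$
\end{example}

\section{An upper bound on the size of the smallest trade}

It remains to find two short links placed as in Lemma \ref{twolinks}, with $t$ small.

\begin{proof}[Proof of Theorem \ref{sharper}]
Let $m=\lfloor\sqrt{2n}\rfloor+2$; we find a trade of size at most $4m$. By Lemma \ref{cycles} we may assume that every cycle of every $\sigma_{r,s}$ has length greater than $m$. Fix a symbol $a$. For any rows $r\neq s$ and any $k$ with $2\leq k\leq m$, the symbols $a,\sigma_{r,s}(a),\dots,\sigma_{r,s}^k(a)$ are distinct. So there is an $(a,b)$-link of length $k$ from $r$ to $s$, where $b=\sigma_{r,s}^k(a)$.

Consider the quadruples $(r,s,k,j)$ in which $r\neq s$ are rows and $k,j$ are integers with $2\leq k\leq m-2|j|$. Counting by the value of $|j|$, the number of choices for $(k,j)$ is
$$(m-1)+2(m-3)+2(m-5)+\cdots=\left\lceil (m-1)^2/2\right\rceil>n,$$
where only positive terms are summed. So there are more than $n^2(n-1)$ quadruples. The map
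$$(r,s,k,j)\ \longmapsto\ \bigl(b,\ \pi_{a,b}^{j}(r),\ \pi_{a,b}^{-j}(s)\bigr),\qquad\text{where } b=\sigma_{r,s}^k(a),$$
takes at most $n^2(n-1)$ values, since $b\neq a$. Hence two distinct quadruples $(r,s,k,j)$ and $(r',s',k',j')$ have the same image. Order them so that $t=j-j'\geq 0$. They give the same symbol $b$, and
$$r'=\pi_{a,b}^{t}(r),\qquad s'=\pi_{a,b}^{-t}(s).$$
If $t=0$, then $(r,s,j)=(r',s',j')$ and $\sigma_{r,s}^k(a)=\sigma_{r,s}^{k'}(a)$, so that also $k=k'$, a contradiction. Thus $t\geq 1$, and Lemma \ref{twolinks} gives a trade of size at most
\[
2k+2k'+4t\leq 2(k+2|j|)+2(k'+2|j'|)\leq 4m.\qedhere
\]
\end{proof}

This also completes the proof of Theorem \ref{main}.

\section{A lower bound for defining sets}

As in \cite{CR}, we count in two ways the links which avoid a defining set. The lower estimate is the one used there. The upper estimate comes from sliding each link until it runs into the defining set.

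\begin{proof}[Proof of Theorem \ref{defining}]
Let $D$ be a defining set of $L$ and let $d=|D|$. Call $(a,b,r,s)$ {\em free} if there is an $(a,b)$-link from $r$ to $s$ which has length at least $2$ and avoids $D$. Let $F$ be the number of free quadruples.

Fix $r\neq s$, and suppose that exactly $h$ columns contain an element of $D$ in row $r$ or row $s$. The columns belonging to a cycle of $\sigma_{r,s}$ are cyclically ordered, and by Lemma \ref{cycles} they include one of these $h$ columns. The other $n-h$ columns therefore fall into $h$ runs, of lengths $x_1,\dots,x_h\geq 0$. Any two columns of a run are the ends of a link from $r$ to $s$ avoiding $D$. So $(r,s)$ contributes to $F$ at least
$$\sum_{i=1}^h\binom{x_i}{2}\geq\frac{(n-h)^2}{2h}-\frac{n-h}{2}\geq\frac{n^2}{2h}-\frac{3n}{2}.$$
The mean of $h$ over all pairs $(r,s)$ is at most $2d/n$, so by convexity
\begin{equation}\label{lower}
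F\geq n(n-1)\left(\frac{n^3}{4d}-\frac{3n}{2}\right).
\end{equation}

Now let $(a,b,r,s)$ be free, and define $r_i$ and $s_i$ as in Lemma \ref{twolinks}. Let $j\geq 0$ be least such that one of the unit links $r_j\to r_{j+1}$ and $s_{j+1}\to s_j$ meets $D$; this exists by Lemma \ref{cycles}. The map $(a,b,r,s)\mapsto(a,b,r_j,s_j)$ is injective. For if two distinct free quadruples had the same image, their indices would differ, say $j>j'$, and Lemma \ref{twolinks} with $t=j-j'\leq j$ would give a trade avoiding $D$.

Each image is determined by a unit link meeting $D$, a choice of which of the two roles this link plays, and one further row. A unit link is an ordered pair of distinct cells in a column, so at most $2d(n-1)$ unit links meet $D$. Hence $F\leq 4dn(n-1)$. Together with \eqref{lower}, this gives $n^3\leq 16d^2+6nd\leq(4d+n)^2$, as required.
\end{proof}

\end{document}
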